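# SOFT SUPERSYMMETRY-BREAKING TERMS AND THE STABILITY OF THE VACUUM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The soft terms generated by the dilaton and moduli of the Heterotic Superstring are usually written in terms of a free goldstino angle. We ask when they can belong to a vacuum in which all scalars, hidden and observable, are stable, leaving the hidden superpotential arbitrary. All 52 point groups of symmetric $N=1$ toroidal orbifolds are treated. Under a condition on the twisted spectrum which the standard embedding satisfies, a stable Minkowski vacuum is possible if and only if there is an untwisted complex structure modulus. This excludes 34 point groups, among them $Z_3$, $Z_7$ and $Z_{12}$-I. For twelve of the others the gaugino mass is confined to $m_{3/2}<|M|<1.26\,m_{3/2}$. For $(2,2)$ Calabi–Yau compactifications a sum rule exact in $\alpha'$ is obtained. It shows that the universal dilaton-dominated spectrum is never a limit of stable vacua.

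## 1. Introduction and Summary

If Supersymmetry (SUSY) is broken by the dilaton and moduli, the soft terms are governed by the gravitino mass $m_{3/2}$ and the direction of the goldstino [1]. In the account of this approach by Muñoz [2], the dilaton share $\sin^2\theta$ of the breaking is a free parameter, and one finds
$$|M|^2=3m_{3/2}^2\sin^2\theta,\qquad m_i^2=m_{3/2}^2(1+n_i\cos^2\theta),$$
with $n_i$ the modular weights. Two conclusions follow there. Gauginos are heavier than scalars at tree level, and the limit $\sin\theta\to1$ gives universal masses in any compactification. Here we determine which compactifications and angles remain when the vacuum is required to be a minimum of the potential.

### *1.1. What is known?*

Brignole, Ibáñez, Muñoz and Scheich [3] extended the analysis to several moduli. They obtained sum rules and no-tachyon conditions, including those for twisted fields, and found that scalars may then be heavier than gauginos. Calabi–Yau spaces with several moduli were studied in ref. [4]. These works do not impose stability on the hidden sector.

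Pure dilaton breaking is unstable with the tree-level Kähler potential [5]. Gómez-Reino and Scrucca [6] found the general obstruction, a bound on the curvature along the goldstino. They solved it for orbifold moduli and untwisted matter, obtaining upper bounds on $\sin^2\theta$. Covi et al. [7] showed that the bound is also sufficient if the superpotential can be tuned freely. By this criterion *every* orbifold admits stable vacua.

The closest work to ours is that of Scrucca [8], who used the constrained goldstino direction to study flavour universality with anomalous $U(1)$'s, and that of Farquet and Scrucca [9] on scalar masses at large Calabi–Yau volume. Instabilities and no-go theorems for particular classes of non-perturbative superpotentials are given in refs. [10,11].

Our starting point is that the superpotential cannot be tuned freely. A field twisted in all three planes admits no supersymmetric mass, so its soft mass imposes a second curvature condition. Whether the two conditions are compatible is a question about the point group, and we answer it for all of them.

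### *1.2. What is assumed?*

We keep the framework of ref. [2]. The Kähler potential is the tree-level one unless otherwise stated. SUSY is broken by the dilaton and the geometric moduli, which for orbifolds means all the untwisted ones, diagonal or not. Matter VEVs and D-terms vanish. The hidden superpotential and the $\mu$ terms are arbitrary, except that bilinears respect gauge invariance and the point group selection rule. A vacuum is *stable* if the Hessian of the potential in all hidden and matter scalars is positive definite.

The negative results for orbifolds use one condition on the spectrum, whose terms are defined in subsect. 3.1:

**(H)** *Each fully twisted sector contains a massless multiplet without conjugate oscillators.*

It holds for the standard embedding. For Abelian point groups it only says that these sectors are not empty. For $E_8\times E_8$ models on $Z_3$, $Z_6$-I, $Z_{12}$-I and $Z_2\times Z_6$-II it can be dropped.

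### *1.3. What is obtained?*

i) *Assume (H). For the 34 point groups without an untwisted complex structure modulus, every stationary point with vacuum energy $V_0\ge0$ has a scalar with $m^2\le 2V_0/9$ in Planck units.* In particular there is no stable Minkowski vacuum. In the standard embedding, every Minkowski stationary point has a tachyon with $m^2<-0.3\,m_{3/2}^2$.

ii) *The other 18 point groups admit stable Minkowski vacua for any gauge embedding.*

iii) *For twelve of these, including $Z_4$ and $Z_6$-II, (H) and stability at $V_0=0$ imply*
$$\frac13<\sin^2\theta<\frac{3+2\sqrt6}{15}\simeq0.527 .$$
The upper end is the bound of ref. [6], which by itself allows arbitrarily small $\sin\theta$. The lower end is approached by stable vacua in every model.

iv) *In any stable Minkowski vacuum of a $(2,2)$ Calabi–Yau compactification, the largest soft mass obeys*
$$m_{\max}^2>\frac{(2\sin^2\theta-1)(3\sin^2\theta+1)}{\cos^2\theta}\;m_{3/2}^2 .$$

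Sect. 2 collects the Supergravity formulae that we need. Sect. 3 contains the proofs and the consequences for the spectra.

## 2. Stability in Supergravity and the $\mu$ term

### *2.1. General structure of the scalar masses*

We set $M_P=1$. For hidden fields $h^a$ and matter fields $\phi_i$,
$$K=K_0+K_{ij}\phi_i\phi_j^*+\left(\tfrac12Z_{ij}\phi_i\phi_j+h.c.\right)+\dots,\qquad W=W_0+\tfrac12\mu_{ij}\phi_i\phi_j+\dots,\tag{1}$$
where all coefficients depend on the hidden fields. At $\phi=0$ the Hessian splits into a hidden block and a matter block.

Let $G=K+\log|W|^2$, $m_{3/2}^2=e^G\neq0$ and $F^a=m_{3/2}G^a$. All tensors are written in unitary frames. The dilaton $S$ has Kähler potential $-\log(S+S^*)$, and the gauge kinetic function is proportional to $S$. Hence
$$|F|^2=3m_{3/2}^2+V_0,\qquad s\equiv\sin^2\theta=\frac{|F_S|^2}{|F|^2},\qquad |M|=|F_S| .\tag{2}$$
The soft mass matrix is [1]
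$$m^2_{i\bar j}=(m_{3/2}^2+V_0)\,\delta_{i\bar j}-R_{i\bar ja\bar b}F^a\bar F^{\bar b}.\tag{3}$$
For a diagonal matter metric the curvature term is $F^a\bar F^{\bar b}\partial_a\partial_{\bar b}\log K_{ii}$.

For the hidden block we follow refs. [6,7]. With $N_{ab}=\nabla_aG_b$, stationarity reads $N_{ab}G^b=-(1+V_0/m_{3/2}^2)G_a$, and
$$V_{a\bar b}=m_{3/2}^2(1+NN^\dagger)_{a\bar b}-R_{a\bar bc\bar d}F^c\bar F^{\bar d}+(\delta_{a\bar b}-G_aG_{\bar b})V_0 .\tag{4}$$
Projecting on $F$ gives the average sgoldstino mass
$$m_\eta^2=2m_{3/2}^2-\frac{{\cal R}(F)}{|F|^2},\qquad {\cal R}(F)=R_{a\bar bc\bar d}F^a\bar F^{\bar b}F^c\bar F^{\bar d}.\tag{5}$$
The lightest hidden scalar has squared mass at most $m_\eta^2$.

Conversely [7], *any $F$ with $V_0=0$ and $m_\eta^2>0$ occurs at a strict minimum of the hidden potential for some $W_0$*. To see this, take $F$ along the first axis. The symmetric tensors $N_{ab}$ and $\nabla_aN_{bc}$ can be prescribed at a point through the Taylor coefficients of $W_0$. The choice $N={\rm diag}(-1,L,\dots,L)$ solves the stationarity condition. We then choose $\nabla_aN_{b1}$ so that
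$$V_{ab}=m_{3/2}^2\left(2N_{ab}+\sqrt3\,\nabla_aN_{b1}\right)=0 .$$
In eq. (4) the first diagonal entry is $m_\eta^2$, the other diagonal entries grow like $L^2$, and the remaining entries do not depend on $L$. The Hessian is therefore positive for large $L$.

### *2.2. The $\mu$ and $B$ terms*

The quadratic matter potential has the form
$$V^{(2)}=\phi^\dagger(m^2+\hat\mu^\dagger\hat\mu)\phi+\left(\tfrac12b_{ij}\phi_i\phi_j+h.c.\right).\tag{6}$$
The effective mass $\hat\mu$ and the bilinear soft term $b=B\hat\mu$ receive contributions from $\mu$ and from $Z$ [12]. Write $\mu=\lambda(h)W_0$, as in the solution of the $\mu$ problem of ref. [13]. At $V_0=0$ its contributions are
$$\delta\hat\mu=m_{3/2}\lambda,\qquad \delta b=2m_{3/2}^2\lambda+m_{3/2}F^aD_a\lambda ,\tag{7}$$
where $D_a$ is covariant with respect to the matter metric.

The values of $\lambda$ and $F^aD_a\lambda$ at the vacuum are independent. Thus *within the space of allowed bilinears we may set $b=0$ and choose $\hat\mu$ freely*. On the other hand, a field which enters no allowed bilinear has exactly the mass (3).

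## 3. Stable vacua from Superstring theory

### *3.1. General structure of orbifold soft terms*

The point group $P\subset SU(3)$ acts on ${\cal V}={\bf C}^3$ with no invariant vector. There are 17 Abelian and 35 non-Abelian possibilities [14]. Untwisted Kähler moduli correspond to matrices commuting with $P$. Untwisted complex structure moduli correspond to invariant symmetric forms on $\cal V$.

If there is an invariant form of rank two, then $\det g=1$ forces $P$ to act by $\pm1$ on the remaining line, and the form can be completed to rank three. The maximal rank is therefore 0, 1 or 3. The lists of moduli in refs. [15,16] give three classes.

| Class | Rank | Abelian groups | Non-Abelian groups |
|---|---|---|---|
| I | 0 | $Z_3$, $Z_6$-I, $Z_7$, $Z_8$-I, $Z_{12}$-I, $Z_2\times Z_6$-II, $Z_3\times Z_3$, $Z_3\times Z_6$, $Z_4\times Z_4$, $Z_6\times Z_6$ | 24 groups |
| II | 1 | $Z_4$, $Z_6$-II, $Z_8$-II, $Z_{12}$-II, $Z_2\times Z_4$, $Z_2\times Z_6$-I | 6 groups |
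| III | 3 | $Z_2\times Z_2$ | $S_3$, $D_4$, $D_6$, $A_4$, $S_4$ |

In class II, ${\cal V}={\cal V}_2\oplus\chi$, where the character $\chi$ takes the values $\pm1$ and does not occur in ${\cal V}_2$. In class III, $P\subset SO(3)$.

*The hidden sector*

The Kähler moduli have $K=-\log\det(T+T^\dagger)$, restricted to invariant matrices. Each real irreducible constituent of $\cal V$, of dimension $d$, adds a term $-d\log(U+U^*)$. Write the auxiliary fields as $3\times3$ matrices $F_T$ and $F_U$. Then [6]
$${\cal R}(F)=2|F_S|^4+2\,{\rm tr}(F_T^\dagger F_T)^2+2\,{\rm tr}(F_U^\dagger F_U)^2 .\tag{8}$$
Together the two matrices have at most $r=3,4,6$ non-zero singular values in classes I, II, III. The Cauchy–Schwarz inequality gives
$$m_\eta^2\le2m_{3/2}^2-2|F|^2\left[s^2+\frac{(1-s)^2}{r}\right].\tag{9}$$
At $V_0=0$ one recovers the bounds of ref. [6], which are respectively
$$s<\tfrac12,\qquad s<\tfrac{1}{15}(3+2\sqrt6),\qquad s<\tfrac17(1+2\sqrt2).\tag{10}$$

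*The twisted sectors*

For $g\in P$ write $g=e^{2\pi i\,v(g)}$. The Hermitian matrix $v(g)$ has eigenvalues $0\le v_j<1$ and orthonormal eigenvectors $e_j$. Twisted chiral multiplets occur in the sectors with $\sum_jv_j=1$. We call such a sector, and the element $g$, *fully twisted* if all $v_j$ are non-zero.

The inverse of a fully twisted element has $\sum_jv_j=2$, and its sector contains only the CPT conjugate states. A holomorphic bilinear must join mutually inverse sectors. Hence *fully twisted fields have neither $\mu$ terms nor $Z$ terms*.

For $g\in SU(3)$ one has $\det(1-g)=-2i\,{\rm Im\,tr}\,g$. So either $g$ or $g^{-1}$ is fully twisted precisely when ${\rm tr}\,g$ is not real. If all traces are real, $\cal V$ carries a non-degenerate invariant bilinear form. Its antisymmetric part defines an invariant vector and must vanish, so $P$ is in class III. Thus fully twisted sectors exist exactly in classes I and II.

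A massless twisted state may contain left-moving *ordinary* oscillators, of energy $v_j$ and polarization $e_j$. It may also contain *conjugate* oscillators, of energy $1-v_j$ and polarization $e_j^*\in{\cal V}^*$. Let their numbers be $p_j$ and $q_j$. For diagonal moduli the matter metric is $\prod_j(T_j+T_j^*)^{n_j}(U_j+U_j^*)^{l_j}$, with [17,15]
$$n_j=-(1-v_j+p_j-q_j),\qquad l_j=-(1-v_j-p_j+q_j)\qquad(v_j\ne0),\tag{11}$$
and $n_j=l_j=0$ if $v_j=0$. A rotated plane can have a modulus $U_j$ only if $v_j=1/2$. An untwisted field of the plane $k$ has $n_j=l_j=-\delta_{jk}$.

We need these weights in a form valid for any $P$ and any $F$. Stack $F_T$ and $F_U$ into a $6\times3$ matrix ${\cal F}:{\cal V}\to{\cal V}\oplus{\cal V}^*$. Its rows refer to left-movers and its columns to right-movers, and it commutes with the action of $P$. Put $f_j={\cal F}e_j$, and let ${\cal N}(f)$ be $|f|^2$ times the number operator of oscillators polarized along $f$. The soft mass matrix in the sector $g$ is then
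$$m_g^2=m_{3/2}^2+V_0-\sum_{j:\,v_j\neq0}\Big[(1-v_j)|f_j|^2+{\cal N}(f_j)-{\cal N}(f_j^*)\Big].\tag{12}$$

For diagonal moduli, $f_j=F_{T_j}e_j+F_{U_j}e_j^*$, and this is just eq. (3) evaluated with the weights (11).

The general case reduces to the diagonal one. The curvature in eq. (3) is determined by the sphere amplitude of two moduli, a twisted field and a conjugate twisted field [17]. This is a Gaussian correlator in the presence of one twist and one antitwist. It depends on $g$, but not on the lattice or the rest of $P$. It is also covariant under separate left- and right-moving rotations which commute with $g$.

All chiral multiplets of the sector share one right-moving ground state. Right-moving phase rotations of the three planes therefore forbid cross terms between $f_j$ and $f_k^*$ for $j\ne k$. In the term quadratic in $f_j$, note that $f_j$ is an eigenvector of $g$ with eigenvalue $e^{2\pi iv_j}$. A left-moving rotation commuting with $g$ brings it to a multiple of $e_j$, or into the span of $e_j$ and $e_j^*$ if $v_j=0,\frac12$. This is the diagonal case, so eq. (12) follows.

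*When does (H) hold?*

*(a)* In the standard embedding without discrete torsion, each isolated fixed point carries a $\bf 27$ of $E_6$ with no oscillators [16]. A fully twisted element always has fixed points, because $1-g$ is invertible.

*(b)* Suppose $P$ is Abelian. A conjugate oscillator in one plane has the same energy as a pair of ordinary oscillators in the other two planes, since $1-v_1=v_2+v_3$. It also has the same phase under every element of $P$. Making this replacement shows that any non-empty fully twisted sector satisfies (H).

*(c)* Let $P$ be $Z_3$, $Z_6$-I, $Z_{12}$-I or $Z_2\times Z_6$-II. The proof of i) will use only the sector of $\omega=e^{2\pi i/3}{\bf 1}$. Here $P$ is the product of $\langle\omega\rangle$ and a 2-group with at most three involutions.

The 27 fixed points of $\omega$ form a three-dimensional affine space over ${\bf Z}_3$. An involution has eigenvalues $(1,-1,-1)$, also after reduction modulo $1-\omega$, so it fixes at most three of them. Hence some fixed point has stabilizer $\langle\omega\rangle$, and its states undergo no further projection.

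The local shift $\xi$ at that point, including Wilson lines, obeys $3\xi\in\Lambda_{E_8\times E_8}$ and $3\xi^2\in2{\bf Z}$. So all squared lengths in $\xi+\Lambda_{E_8\times E_8}$ are multiples of $2/3$. The $E_8$ lattice has covering radius one, attained only at points of order two [18]. The shortest vector $p$ of the coset therefore has $p^2<2$, which leaves $p^2=0$, $2/3$ or $4/3$. Adding two, one or no ordinary oscillators solves the massless condition $p^2/2+N_{osc}=2/3$. The required multiplet thus exists for every embedding.

### *3.2. Orbifold compactifications*

#### 3.2.1. Class I: no complex structure modulus

The argument rests on a property of the point group.

*For every $P$ in class I there are fully twisted elements $g_k$ and weights $c_k\ge0$, with $\sum_kc_k=1$, such that*
$$\sum_kc_k\,v(g_k)=\tfrac13\,{\bf 1}.\tag{13}$$

We prove this in three cases.

*Abelian groups.* Seven of the ten contain $\omega$, which satisfies eq. (13) by itself. For the other three, take with equal weights
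$$
\begin{aligned}
Z_7:&\quad \tfrac17(1,2,4),\ \ \tfrac17(2,4,1),\ \ \tfrac17(4,1,2),\\
Z_8\text{-I}:&\quad \tfrac18(1,2,5),\ \ \tfrac18(2,4,2),\ \ \tfrac18(5,2,1),\\
Z_4\times Z_4:&\quad \tfrac14(2,1,1),\ \ \tfrac14(1,2,1),\ \ \tfrac14(1,1,2).
\end{aligned}
$$

*Irreducible $\cal V$.* Average $v(g)$ over the conjugates of any fully twisted $g$. By Schur's lemma the result is a multiple of the identity, and its trace is one.

*Non-Abelian $P$ with reducible $\cal V$.* Now ${\cal V}={\cal V}_2\oplus\chi$ with ${\cal V}_2$ irreducible. If a fully twisted $g$ has twist $t$ along $\chi$, the average of $v(g)$ over conjugates is ${\rm diag}(\frac{1-t}2,\frac{1-t}2,t)$. It is enough to obtain $t=1/3$ as a convex combination of such twists.

The representation ${\cal V}\oplus{\cal V}^*$ is rational, so the only Galois conjugates of $\chi$ are $\chi$ and $\chi^*$. Orders 1 and 2 are excluded in class I, so $\chi$ has order 3, 4 or 6. The kernel $P_0$ of $\chi$ is a subgroup of $SU(2)$, and it is non-trivial because $P$ is non-Abelian. It therefore fixes no non-zero vector of ${\cal V}_2$.

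On the coset $\chi(g)=e^{2\pi it}$, write $g|_{{\cal V}_2}=e^{-i\pi t}\gamma$. Here $\gamma\in SU(2)$ has trace $2\cos2\pi\psi$, with $0\le\psi\le1/2$. If $\psi>t/2$, then $g$ is fully twisted, with twists
$$\left(\psi-\tfrac t2,\ \ 1-\psi-\tfrac t2,\ \ t\right).\tag{14}$$

If $\chi$ has order 3 or 6, take $t=1/3$. The average of ${\rm tr}\,\gamma$ over the coset vanishes, because $P_0$ has no invariant vector in ${\cal V}_2$. Some element thus has $\psi\ge1/4>t/2$, as required.

If $\chi$ has order 4, take $t=1/4$. The average of $({\rm tr}\,\gamma)^2$ over the coset equals the trace of any element of the coset on the $P_0$-invariants of ${\rm End}({\cal V}_2)$. The eigenvalues on that space are fourth roots of unity, and by Schur's lemma the eigenvalue 1 occurs only once. The average is therefore at most one, and some $g$ has $1/6\le\psi\le1/3$.

This $g$ is fully twisted with $t=1/4$. Its square has twists $(2\psi-\frac14,\frac34-2\psi,\frac12)$, so it is fully twisted with $t=1/2$. The weights $2/3$ and $1/3$ give $t=1/3$. This completes the proof of eq. (13).

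*The lightest scalar*

In class I we have $F_U=0$. Put $X=F_T^\dagger F_T$, so that ${\rm tr}X=(1-s)|F|^2$. On the multiplets provided by (H), ${\cal N}(f_j^*)=0$ and ${\cal N}(f_j)\ge0$. Eq. (12) gives
$$m_g^2\le m_{3/2}^2+V_0-{\rm tr}\,[(1-v(g))X].$$
Let $\bar m^2$ be the average of these squared masses with the weights $c_k$. By eq. (13) the direction of $F_T$ drops out, as it does in the twisted sum rule of ref. [3]. Using eqs. (2) and (9),
$$\bar m^2\le\tfrac23V_0-\tfrac13(1-2s)|F|^2,\qquad m_\eta^2\le-\tfrac23V_0+\tfrac43\,s(1-2s)|F|^2 .\tag{15}$$
The scale of SUSY breaking cancels in the combination
$$m_\eta^2+4s\,\bar m^2\le\tfrac23(4s-1)V_0 .\tag{16}$$

Let $V_0\ge0$. If $s\ge1/2$, eq. (15) gives $m_\eta^2\le0$. If $s<1/2$, divide eq. (16) by $1+4s$ and use $(4s-1)/(4s+1)<1/3$. In both cases
$$m^2_{\min}\le\tfrac29V_0 .\tag{17}$$
Thus *there is no stable Minkowski vacuum*. In de Sitter space with Hubble rate $H$, some scalar has $m^2\le2H^2/3$, however large $m_{3/2}$ may be. At $V_0=0$ there is an actual tachyon, except possibly when $s=1/2$ and $X\propto{\bf 1}$.

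In the standard embedding this exception is absent. Consider the $E_6$ singlet with one ordinary oscillator $e_j$ and with gauge momentum equal to the twist vector minus the $j$-th unit vector. Its left-moving dimension is
$$\tfrac12\sum_kv_k(1-v_k)+\tfrac12\Big(\sum_kv_k^2-2v_j+1\Big)+v_j=1,$$
so it is massless. The equal-weight sum over $j$ survives the projection, because it contracts the oscillator index with a conjugate gauge index.

In this state $\sum_j{\cal N}(f_j)$ has expectation value ${\rm tr}X/3$. At $V_0=0$, averaging with eq. (13) gives the squared mass $(3s-2)m_{3/2}^2$. Hence
$$\frac{m^2_{\min}}{m_{3/2}^2}\le\min\{3s-2,\ 4s(1-2s)\}\le\frac{3\sqrt{65}-29}{16}<-0.3 .\tag{18}$$
The middle expression is largest where its two entries cross, at $s=(1+\sqrt{65})/16$. This proves i).

*One-loop corrections*

Since eq. (17) is marginal at $V_0=0$, one may ask whether the Green–Schwarz mixing [19] opens a window. As in ref. [2], we keep the matter metric and take
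$$K_0=-\log Y+K_T,\qquad Y=S+S^*+\frac{\delta_{GS}}{24\pi^2}K_T,\qquad K_T=-\log\det(T+T^\dagger),\tag{19}$$
with the usual sign $\delta_{GS}\le0$. Let $\ell=-\delta_{GS}/(24\pi^2Y)\ge0$ at the vacuum.

In normal coordinates $K_T=|z|^2+\frac14{\cal R}_T(z)+\dots$, with ${\cal R}_T(z)\ge\frac23|z|^4$. Holomorphic terms are absorbed in $S$ and in a Kähler transformation. With $\sigma=\delta S/Y$ we have $K_0=-\log(1+\sigma+\sigma^*-\ell K_T)+K_T$. The terms which determine the curvature at the origin are
$$|\sigma|^2+(1+\ell)|z|^2-(\sigma+\sigma^*)(|\sigma|^2+\ell|z|^2)+\tfrac32|\sigma|^4+2\ell|\sigma|^2|z|^2+\tfrac12\ell^2|z|^4+\tfrac{1+\ell}4{\cal R}_T(z).$$

Let $(\sigma,z)$ now denote the unit vector along $F$, and put $w=|z|^2$ and $\rho=1/(1+\ell)$. Then $|\sigma|^2=1-w/\rho$, so that $w\le\rho\le1$. The curvature is
$$
\begin{aligned}
\frac{{\cal R}(F)}{|F|^4}&=2|\sigma|^4+\Big(8\ell-\frac{4\ell^2}{1+\ell}\Big)|\sigma|^2w+2\ell^2w^2+(1+\ell){\cal R}_T(z)\\
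&\ge2-4\rho w+6w^2-\frac{10w^2}{3\rho}.
\end{aligned}\tag{20}
$$

At $V_0=0$ the twisted average obeys $\bar m^2\le(1-2w)m_{3/2}^2$, so stability requires $w<1/2$. The last expression in eq. (20) is concave in $\rho$. At $\rho=1$ and at $\rho=w$ it exceeds $2/3$ by
$$\tfrac43(1-w)(1-2w)\qquad\text{and}\qquad\tfrac23(1-w)(2-3w)$$
respectively, and both are positive for $w<1/2$. Eq. (5) then gives $m_\eta^2<0$. *The absence of stable Minkowski vacua persists for every $\delta_{GS}\le0$.*

#### 3.2.2. Class II: one real plane

From now on $V_0=0$. Take $e_3$ along $\chi$. Then $f_1,f_2\in{\cal V}_2$ and $f_3=F_{T_3}e_3+F_{U_3}e_3^*$. A fully twisted element has $v_3=1/2$ and $v_1+v_2=1/2$, so all three coefficients $1-v_j$ in eq. (12) are at least $1/2$.

Consider a multiplet provided by (H). Its oscillators in ${\cal V}_2$ can only lower its mass. It has at most one oscillator in the third plane. If it has one, replacing it by the conjugate oscillator gives another massless multiplet, since both have energy $1/2$ and transform by $\chi$. The replacement reverses the sign of ${\cal N}(f_3)-{\cal N}(f_3^*)$. In either case some fully twisted field has
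$$m_g^2\le m_{3/2}^2-\tfrac12(1-s)|F|^2=\tfrac12\left(|M|^2-m_{3/2}^2\right).\tag{21}$$
Stability therefore requires $s>1/3$. Together with eq. (10), this gives the window in iii).

To construct stable vacua, take $F_T$ diagonal, with $F_{T_1}=F_{T_2}$ and
$$|F_{T_1}|^2=3x\,m_{3/2}^2,\qquad |F_{T_3}|^2=|F_{U_3}|^2=3y\,m_{3/2}^2,\qquad s+2x+2y=1 .\tag{22}$$
This choice is invariant under $P$. Put $s=\frac13+\delta$, and let $\nu$ be the largest number of oscillators in a massless twisted state.

The oscillator terms of the third plane now cancel in eq. (12). Those of ${\cal V}_2$ lower a squared mass by at most $3\nu x\,m_{3/2}^2$. The coefficients $1-v_j$ of the rotated planes in ${\cal V}_2$ add up to at most $3/2$. Hence in *every* twisted sector
$$\frac{m_g^2}{m_{3/2}^2}\ge1-3\left(\tfrac32+\nu\right)x-3y=\tfrac32\left[\delta-(1+2\nu)x\right].\tag{23}$$
From eqs. (5) and (8),
$$\frac{m_\eta^2}{m_{3/2}^2}=2-6(s^2+2x^2+2y^2)=8x-9\delta^2-12x\delta-24x^2 .\tag{24}$$
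Set $x=\delta/\kappa$. Both expressions are positive when
$$\kappa>1+2\nu,\qquad 0<\delta<\frac{8\kappa}{9\kappa^2+12\kappa+24}.\tag{25}$$
The last fraction has its maximum $(2\sqrt6-2)/15<1/5$ at $\kappa=\sqrt{8/3}$. It follows that $y>0$ and $x<1/5$.

The untwisted matter fields along ${\cal V}_2$ have $m^2=(1-3x)m_{3/2}^2>0$. Those along $\chi$ come from gauge generators on which the space group acts by the real character $\chi$. The Killing form gives them a non-degenerate allowed bilinear. By subsect. 2.2 we may set $b=0$ in all sectors and give these fields a $\hat\mu$ large enough to make them stable. By subsect. 2.1 the hidden sector can be made stable as well.

Thus *every model of class II has stable Minkowski vacua, with $\sin^2\theta$ arbitrarily close to $1/3$*. For fields without oscillators, eq. (23) holds with $\nu=0$, and we may take $\kappa=\sqrt{8/3}$. These fields and the moduli can therefore be stable throughout the window in iii). Only oscillator states can lower its upper end.

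#### 3.2.3. Class III: real point groups

In a real basis of $\cal V$, take $F_T=F_U=\epsilon\,{\bf 1}$ with $\epsilon$ real. This saturates eq. (9), so that
$$m_\eta^2=(1+2s-7s^2)\,m_{3/2}^2 .\tag{26}$$
Every twist has the form $(v,1-v,0)$, and $|f_j|^2=(1-s)m_{3/2}^2$.

The vectors $f_1,f_2$ are orthogonal, have equal length, and span the complexification of a real plane. The same holds for $f_1^*,f_2^*$, with the same plane. Hence ${\cal N}(f_1)+{\cal N}(f_2)={\cal N}(f_1^*)+{\cal N}(f_2^*)$, and the oscillators drop out of eq. (12). All matter fields, twisted or untwisted, have
$$m_i^2=s\,m_{3/2}^2=\tfrac13|M|^2 .\tag{27}$$
Setting $b=0$, we obtain a stable vacuum for every $0<s<(1+2\sqrt2)/7$ and every gauge embedding. This completes the proof of ii).

### *3.3. Calabi–Yau compactifications and the dilaton-dominated limit*

For a general Calabi–Yau space the curvature of the moduli space is not known explicitly, and eq. (5) alone gives no universal restriction on $\theta$. In $(2,2)$ models, however, the same curvature controls the matter masses.

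Let the gauge group be $E_6\times E_8$. Let $K_T$ and $K_U$ be the Kähler potentials of the Kähler and complex structure moduli, with metrics $g_T$ and $g_U$. At string tree level, and exactly in $\alpha'$, the matter metrics are [17]
$$K_{\bf 27}=e^{(K_U-K_T)/3}g_T,\qquad K_{\overline{\bf 27}}=e^{(K_T-K_U)/3}g_U .\tag{28}$$

Put $t=|F_T|^2/|F|^2$ and $u=|F_U|^2/|F|^2$, so that $s+t+u=1$. Let $m_T^2$ be the diagonal soft mass of the $\bf 27$ aligned with $F_T$, and $m_U^2$ that of the $\overline{\bf 27}$ aligned with $F_U$. Eq. (3) gives
$$|F_T|^2m_T^2=|F_T|^2\left[m_{3/2}^2+\tfrac13\left(|F_T|^2-|F_U|^2\right)\right]-{\cal R}(F_T),\tag{29}$$
and the same equation with $T\leftrightarrow U$. Eq. (5) reads
$$|F|^2m_\eta^2=2m_{3/2}^2|F|^2-2|F_S|^4-{\cal R}(F_T)-{\cal R}(F_U).$$
Eliminating the two curvatures and using $|F|^2=3m_{3/2}^2$, we obtain the sum rule
$$t\,m_T^2+u\,m_U^2=m_\eta^2+\left[(2s-1)(3s+1)+(t-u)^2\right]m_{3/2}^2 .\tag{30}$$
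It holds for any number of moduli and includes all world-sheet instantons.

The left-hand side is at most $(1-s)m^2_{\max}$, and stability requires $m_\eta^2>0$. This proves iv). For example, at $\sin^2\theta=0.9$ some soft scalar mass must exceed $5.4\,m_{3/2}$, whereas $|M|\simeq1.6\,m_{3/2}$.

The usual dilaton-dominated result $m_i=m_{3/2}$ is obtained by sending $\cos\theta$ to zero at fixed curvature. Along a sequence of stable vacua the curvature would have to grow at least like $\cos^{-4}\theta$. *The moduli contribution to the soft masses then diverges as the dilaton-dominated limit is approached.*

### *3.4. Supersymmetric spectra in stable vacua*

In class II the window iii) reads
$$m_{3/2}<|M|<\sqrt{\frac{3+2\sqrt6}{5}}\;m_{3/2}\simeq1.26\,m_{3/2}.\tag{31}$$
With the running $M_g^2\simeq9.8\,|M|^2$ used in ref. [2], the gluino is between about 3.1 and 3.9 times heavier than the gravitino.

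Fields without oscillators have $m_i^2\le m_{3/2}^2$. So *the relation $m_i<|M|$ holds for all of them, in any stable goldstino direction*. This relation was derived in ref. [2] for the overall modulus, and was found in ref. [3] to fail for general directions. By eq. (21), fully twisted fields without oscillators obey the stronger bound $m_i<0.43\,|M|$. Under (H), the modulus-dominated limit with its light gauginos is available only to the six point groups of class III.

For Calabi–Yau compactifications, eq. (30) turns properties of the spectrum into bounds on the angle. If all soft masses obey $m_i\le|M|$, then $9s^2-4s-1<0$, so $\sin^2\theta<0.623$. If they take the universal value $m_i^2=|M|^2/3$, then $7s^2-2s-1<0$, so $\sin^2\theta<0.547$. In a stable vacuum, the mass ratio associated with dilaton domination thus implies that the moduli supply more than 45% of $|F|^2$.

There is also a consequence for the $\mu$ problem. The seven Abelian point groups which survive are exactly those with a plane where untwisted Higgs fields can have the coupling $Z\propto[(T+T^*)(U+U^*)]^{-1}$ [20]. Stability therefore selects the same Abelian orbifolds as this realization of the mechanism of ref. [12].

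*Final comment on the scope of the results*

The existence statements concern local stability in the effective Supergravity, with $W_0$ and $\mu$ free functions as in ref. [2]. We do not claim that a specific non-perturbative mechanism produces them. The exclusions and bounds hold for every superpotential allowed in subsect. 1.2. To avoid them, a model satisfying (H) must leave that framework, for instance through matter VEVs, D-terms, further corrections to the Kähler potential, or radiative corrections to the masses and the vacuum energy.
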